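# Byzantine Agreement via Rationed Balancing: Near-Optimal Time on Expanders against Adaptive Corruptions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *almost-everywhere Byzantine agreement* on a bounded-degree expander with $n$ nodes. The nodes do not know the topology, and an adversary with full information corrupts up to $t$ of them while the protocol runs. On the complete graph, the round complexity against this adversary was recently shown to be $\tilde\Theta(1+t^2/n)$. On unknown sparse graphs, the published protocols either tolerate only about $\sqrt n$ corruptions, or take $\tilde O(n)$ rounds and need the corruptions to be fixed in advance.

We show that sparsity costs only a polylogarithmic factor. For every $t\le cn/\log n$, our protocol reaches agreement among all but $O(t)$ honest nodes in $O(\log^2 n+t^2\log^3 n/n)$ rounds, with high probability and with messages of $O(\log n)$ bits. No protocol is faster by more than a polylogarithmic factor. The main tool is a load balancing process in which every edge has one budget for the entire execution. A second protocol, also based on load balancing, solves *Byzantine counting* with $n^{1-\gamma}$ faults in $O(\log n)$ rounds, which previously required messages of unbounded size.

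## 1 Introduction

In *Byzantine agreement*, every node of a network starts with a bit, and the honest nodes must settle on a common bit although up to $t$ nodes behave arbitrarily. In a network of bounded degree, the faulty nodes can surround some honest ones. Dwork, Peleg, Pippenger and Upfal [9] therefore asked only for *almost-everywhere* agreement, in which a small number of honest nodes may be wrong. Peer-to-peer networks motivate two further requirements. A protocol should be *fully distributed*, meaning that it works without knowledge of the topology. It should also withstand an *adaptive* adversary, who watches the execution and then chooses whom to corrupt.

On the complete graph, the fastest protocols against such an adversary let small committees take turns at tossing a common coin. There are too many committees to corrupt them all. This argument needs every node to know who belongs to which committee and to hear each member directly. In an unknown sparse graph, all votes are relayed, and the same $t$ nodes can forge the votes of one committee after another.

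This paper gives two protocols, called RATION and SURPLUS. In both, nodes repeatedly average a load with their neighbors and discard implausible messages. RATION solves agreement. It limits the *total* load that an edge may carry over all committees, which makes forgery a resource that the adversary can use up. SURPLUS estimates the size of the network, a parameter that agreement protocols usually take as given. Section 1.2 states the results.

### 1.1 Related Work

We discuss synchronous networks in the full-information model, where the adversary sees everything and cryptography is unavailable. An adversary is *static* if it chooses the corrupt nodes before the execution. The notation $\tilde O$ and $\tilde\Theta$ hides factors polylogarithmic in $n$.

**Complete Networks.** Rabin [17] reduced agreement to tossing a common coin, and Chor and Coan [7] had committees toss that coin in turn. Dufoulon and Pandurangan [8] use about $(t^2/n)\log n$ committees, each of which takes the majority of its members' random signs. Their protocol needs $O(\lceil t^2/n\rceil\log n)$ rounds against an adaptive adversary. Improving on Bar-Joseph and Ben-Or [3], Efron [10] proved a lower bound of $\Omega(t^2/(n\log n))$ rounds. RATION uses Rabin's framework and the committee coins of [7, 8]. What we add is a way to deliver these coins through an unknown sparse graph.

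**Sparse Networks.** The deterministic protocols of Dwork et al. [9] and Upfal [18] tolerate up to linearly many faults, but they need the topology and polynomially many rounds. King, Saia, Sanwalani and Vee [14] achieve polylogarithmic time on a specially designed, known network against a static adversary.

The first fully distributed protocol is due to Augustine, Pandurangan and Robinson [2]. It takes polylogarithmic time and tolerates $\sqrt n/\operatorname{polylog} n$ faults, even under churn. Augustine, Dufoulon and Pandurangan [1] go beyond $\sqrt n$ for a static adversary. They tolerate $o(n/\log n)$ faults in $\tilde O(n^2)$ rounds and $o(n/\log^2 n)$ faults in $\tilde O(n)$ rounds, with $o(n)$ exceptions. They ask whether many more than $\sqrt n$ faults can be tolerated in polylogarithmic time. Their random walks cap the number of tokens that cross an edge, and our budgets are related to these caps.

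**Byzantine Counting.** Chatterjee, Pandurangan and Robinson [5, 6] ask for a constant-factor estimate of $\log n$ at most nodes. The protocol in [5] needs a small-world network and randomly placed faults. For arbitrarily placed faults, [6] gives two protocols. The first is deterministic and tolerates $n^{1-\gamma}$ faults on any expander in $O(\log n)$ rounds, but its messages have polynomial size. The second uses small messages and tolerates $t\le n^{1/2-\xi}$ faults on almost all regular graphs in $O(t\log^2 n)$ rounds.

**Load Balancing.** Comparing a rounded balancing process with its idealized linear version is a standard technique [16]. In fault-free networks, Berenbrink, Friedetzky, Kling, Mallmann-Trenn and Wastell [4] balance tokens to let nodes estimate the frequencies of opinions. Our poll is such an estimate. Averaging has also been used to estimate the network size [13], including by testing successive guesses [15]. For averaging in the presence of an adversary, see [11, 12].

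### 1.2 Our Contribution

Both protocols run on every bounded-degree expander, use messages of $O(\log n)$ bits and need no identifiers.

**RATION.** Our main result (Theorem 2) is almost-everywhere agreement against an adaptive adversary in
$$O\!\left(\log^2 n+\frac{t^2\log^3 n}{n}\right)$$
rounds with high probability, for all $t\le cn/\log n$. A matching lower bound up to a factor $O(\log^4 n)$ follows from [10] (Proposition 9). This determines the round complexity up to polylogarithmic factors throughout this range of $t$.

Compared with [1], the adversary is stronger, the number of exceptions is $O(t)$, and the time is smaller. For instance, $t=n^{3/4}$ takes $\tilde O(\sqrt n)$ rounds instead of $\tilde O(n)$, and $t=o(n/\log n)$ takes $O(n\log n)$ rounds instead of $\tilde O(n^2)$. We do not handle $t\gg n/\log n$. The question of [1] about polylogarithmic time has a negative answer for adaptive adversaries, by the lower bound. We do not resolve it for static ones.

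The analysis rests on a simple count. Every node joins one of $K$ committees and contributes one unit of signed load in the whole execution. Averaging preserves this bound, so neighbors can enforce it without knowing who belongs to which committee. With $R=O(\log n)$ balancing steps per coin, the adversary can then alter all coins together by at most $Rt$ units. Spoiling one coin costs about $\sqrt{n/K}$ units. The adversary runs out once $K\sqrt{n/K}$ exceeds $Rt$ by a large constant factor, that is, for $K=\Theta(R^2t^2/n)$.

**SURPLUS.** Our second protocol tolerates $n^{1-\gamma}$ statically placed faults and gives all but $\beta n$ nodes a constant-factor estimate of $\log n$, for any constants $\beta,\gamma>0$. It takes $O(\log n)$ rounds for any constant error probability and $O(\log^2 n)$ rounds to succeed with high probability (Corollary 11). It thus has the time and resilience of the first protocol of [6] and the message size of the second. Like the second, it is randomized and has $\beta n$ exceptions rather than $o(n)$.

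## 2 Model & General Definitions

The network is a connected graph $G=(V,E)$ with $n$ nodes and maximum degree at most $\Delta$. We write $N(u)$ for the neighbors of $u$. Throughout, $n$ is sufficiently large and $t\ge1$.

**Communication Model.** Rounds are synchronous. In each round, a node may toss private coins and send one message to each neighbor. A receiver knows over which edge a message arrived.

**Adversary.** The *adaptive* adversary sees all states, as well as the coins and messages of the current round. It may then corrupt further nodes, up to $t$ in total, and replace their messages before delivery. It does not know future coins. This is the model of [8, 10]. We let $F$ be the set of nodes that are ever corrupted and call the other nodes *honest*.

For the analysis, we imagine that a corrupt node keeps running the protocol internally, with its own coins, and that the adversary replaces only its outgoing messages. Honest nodes cannot tell the difference. With this convention, the protocol's variables are defined at all $n$ nodes.

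**Definition 1.** An execution achieves *agreement with $X$ exceptions* if there is a bit $b$ such that

- (a) all but at most $X$ honest nodes output $b$, and
- (b) if all honest nodes have the same input, then $b$ is that input.

**Notation.** Vectors are indexed by $V$. We write $\mathbf 1$ for the all-ones vector, $\bar x$ for the mean of the entries of $x$, and $x^+$ for the entrywise positive part. Logarithms are binary. "With high probability" (w.h.p.) means with probability at least $1-n^{-a}$ for any fixed $a$.

**Smoothing Property.** Define the matrix $P$ by $P[u,v]=1/(2\Delta)$ for $\{u,v\}\in E$, by $P[u,u]=1-|N(u)|/(2\Delta)$, and by zero elsewhere. It is symmetric and doubly stochastic, and its eigenvalues lie in $[0,1]$. Let $\lambda$ be the second largest, and let $\tau\ge1/(1-\lambda)$ be an integer. Then $\lambda^\tau\le1/2$. For every multiple $R$ of $\tau$, this gives
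$$\|P^Rx-\bar x\mathbf 1\|_2\le2^{-R/\tau}\|x-\bar x\mathbf 1\|_2. \tag{1}$$
If all entries of $x$ lie in $[-1,1]$, the Cauchy–Schwarz inequality turns this into
$$\|P^Rx-\bar x\mathbf 1\|_1\le n\,2^{-R/\tau}. \tag{2}$$
The nodes know $\Delta$ and $\tau$. By an *expander* we mean a graph for which both are constants. By Cheeger's inequality, this includes all graphs of bounded degree and constant vertex expansion.

**Filtered Balancing.** Both protocols call the routine in Listing 1. Its parameters are a number of steps $R$, a precision $\rho$ with $1/\rho\in\mathbb N$, and a filter.

```
Listing 1: Balance(x_0, R), as executed by node u.

for s = 1, ..., R:
    send x_{s-1}(u) to all neighbors
    for each neighbor v:
        y_s(v,u) := the value received from v if the filter accepts it,
                    and 0 otherwise
    x_s(u) := P[u,u] x_{s-1}(u) + sum over v in N(u) of P[u,v] y_s(v,u),
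              rounded toward zero to a multiple of rho
return x_R(u)
```

The *range filter* accepts exactly the multiples of $\rho$ in $[0,1]$. We use it only for initial vectors $x_0\in\{0,1\}^V$. The *tampering* of a call is
$$A=\frac1{2\Delta}\sum_{s=1}^R\sum_{v\in F}\sum_{u\in N(v)}\bigl|y_s(v,u)-x_{s-1}(v)\bigr|.$$

## 3 Protocol RATION

In this section the nodes also know $n$ and $t$. We state the result for general graphs, describe the protocol in Section 3.1, and analyze it in Section 3.2.

**Theorem 2.** *There is an absolute constant $c>0$ such that the following holds for all $t\le cn/(\tau\log n)$ and $\varepsilon\in[2^{-\sqrt n},1/2]$. Against any adaptive adversary, RATION achieves agreement with $75\tau t$ exceptions with probability at least $1-\varepsilon$. If all honest nodes have the same input, it does so with probability one. It terminates after*
$$O\!\left(\tau\log n\cdot\Bigl(\log\frac1\varepsilon+\frac{\tau^2t^2\log^2n}{n}\Bigr)\right)$$
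*rounds and uses messages of $O(\log n)$ bits.*

Taking $\tau$ constant and $\varepsilon$ polynomially small gives the following bounds.

**Corollary 3.** *On an expander, RATION achieves agreement with $O(t)$ exceptions w.h.p. in*

- (a) *$O(\log^2n)$ rounds if $t\le\sqrt{n/\log n}$,*
- (b) *$O(n^{1-2\gamma}\log^3n)$ rounds if $t\le n^{1-\gamma}$ for a constant $\gamma\in(0,1/2]$, and*
- (c) *$O(n\log n)$ rounds if $t\le c'n/\log n$ for a sufficiently small constant $c'>0$.*

### 3.1 Protocol Description

Set $R=\tau\lceil\log(200n)\rceil$ and $\rho=1/(200nR)$. Let $K$ be the least even integer with
$$K\ge\frac{(5000Rt)^2}{n}+200\ln\frac2\varepsilon. \tag{3}$$
Each node $u$ holds a bit $b(u)$, initially its input. At the start, it chooses a committee $c(u)\in\{1,\dots,K\}$ uniformly at random.

An iteration has three parts (Listing 2). In the *poll part*, the nodes estimate the fraction of ones. In the *coin part*, the members of the current committee toss signs, and balancing spreads the sum of these signs. In the *update part*, a node follows a clear majority if it sees one, and otherwise follows the coin. The last $\lceil\log n\rceil$ iterations omit the coin part and only reduce the number of exceptions.

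The coin part uses the *budget filter*. Node $u$ keeps a budget $q(v,s)$ for each neighbor $v$ and each step $s\in\{1,\dots,R\}$, initially $1$. It accepts a value $y$ from $v$ in step $s$ if $y$ is a multiple of $\rho$ and $|y|\le q(v,s)$. In that case it subtracts $|y|$ from $q(v,s)$. Budgets are never refilled, so all $K$ coin parts draw on the same ones.

```
Listing 2: Protocol RATION, as executed by node u.

for j = 1, ..., K + ceil(log n):
    e(u) := Balance(b, 6 tau) with the range filter            {poll part}

    w(u) := 0
    if j <= K:                                                 {coin part}
        x_0(u) := a fresh uniform sign in {-1,+1} if c(u) = j, else 0
        w(u) := Balance(x_0, R) with the budget filter

    if      e(u) >= 2/3:  b(u) := 1                            {update part}
    else if e(u) <= 1/3:  b(u) := 0
    else if w(u) > 0:     b(u) := 1
    else:                 b(u) := 0
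output b(u)
```

### 3.2 Analysis of RATION

Choose $c$ so small that $t\le n/(30000R)$. For large $n$ we then have
$$K\le n/16\qquad\text{and}\qquad72\tau t\le n/400. \tag{4}$$
The analysis uses two lemmas on filtered balancing. Both hold in every execution, whatever the coins and the adversary do. We state them now and prove them after Theorem 2.

**Lemma 4.** *Consider a call of Balance with $R$ steps, precision $\rho$ and tampering $A$.*

- (a) *If the filter accepts all messages of honest nodes, then $\|x_R-P^Rx_0\|_1\le A+nR\rho$.*
- (b) *The range filter accepts all messages of honest nodes and guarantees $A\le Rt/2$.*
- (c) *With the range filter, $\|(P^Rx_0-x_R)^+\|_1\le nR\rho+\sum_{s=0}^{R-1}\sum_{v\in F}(P^sx_0)(v)$.*

**Lemma 5.** *In RATION, the budget filter accepts all messages of honest nodes. If $A_j$ is the tampering of the coin part of iteration $j$, then $\sum_{j=1}^KA_j\le Rt$.*

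Lemma 5 is the central estimate. A bound on each message alone would allow tampering of order $Rt$ in every iteration. With budgets, $Rt$ bounds the total.

#### Reaching Agreement via Lucky Iterations

Consider the bits of all $n$ nodes at the start of iteration $j$. Let $\mu_j$ be their mean. Let $b_j=1$ if $\mu_j\ge1/2$ and $b_j=0$ otherwise, and let $m_j\le n/2$ be the number of nodes whose bit differs from $b_j$. A node $u$ is *accurate* in iteration $j$ if $|e(u)-\mu_j|<1/6$.

**Lemma 6.** *In iteration $j$, at most $m_j/25+72\tau t$ nodes are inaccurate. If $m_j\le n/6$, then $b_{j+1}=b_j$ and*
$$m_{j+1}\le m_j/25+72\tau t\le n/6.$$

*Proof.* Let $b$ be the vector of bits and $z=P^{6\tau}b$. We have $\|b-\mu_j\mathbf 1\|_2^2=n\mu_j(1-\mu_j)\le m_j$. By (1), $\|z-\mu_j\mathbf 1\|_2^2\le m_j/4096$. Hence at most $144m_j/4096\le m_j/25$ nodes have $|z(u)-\mu_j|\ge1/12$.

By Lemma 4(a) and (b), $\|e-z\|_1\le3\tau t+6\tau n\rho\le6\tau t$. Hence at most $72\tau t$ nodes have $|e(u)-z(u)|\ge1/12$. All remaining nodes are accurate.

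Now let $m_j\le n/6$. If $b_j=0$, then $\mu_j\le1/6$, and every accurate node has $e(u)<1/3$. If $b_j=1$, every accurate node has $e(u)>2/3$. So all accurate nodes adopt $b_j$. The others number at most $m_j/25+72\tau t$, which is at most $n/6$ by (4). ∎

Let $S_j$ be the sum of the signs tossed by committee $j$, including those tossed internally by its corrupt members. Put $\sigma=\frac14\sqrt{n/K}$, so that $\sigma\ge1$ by (4). Call iteration $j\le K$

- *lucky* if $b_j=1$ and $S_j\ge\sigma$, or if $b_j=0$ and $S_j\le-\sigma$;
- *spoiled* if $A_j>\sigma/25$.

**Lemma 7.** *If iteration $j$ is lucky and not spoiled, then $m_{j+1}\le n/6$.*

*Proof.* The initial vector of the coin part has mean $S_j/n$. Lemma 5, Lemma 4(a) and (2) give
$$\Bigl\|w-\frac{S_j}n\mathbf 1\Bigr\|_1\le A_j+nR\rho+n2^{-R/\tau}\le\frac\sigma{25}+\frac1{100}\le\frac\sigma{20}.$$
The coin of node $u$ is $1$ if $w(u)>0$ and $0$ otherwise. Since the iteration is lucky, a node whose coin differs from $b_j$ has $|w(u)-S_j/n|\ge\sigma/n$. There are at most $n/20$ such nodes.

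An accurate node has $e(u)>1/3$ if $b_j=1$, and $e(u)<2/3$ if $b_j=0$. It therefore adopts either $b_j$ or its coin. By Lemma 6 and (4), at most $n/50+n/400+n/20<n/6$ nodes end the iteration with a bit other than $b_j$. ∎

**Lemma 8.** *With probability at least $1-\varepsilon$, more than $K/50$ iterations are lucky.*

*Proof.* Call a committee *large* if it has at least $n/(4K)$ members. If fewer than $K/2$ committees are large, then some $K/2$ committees together have fewer than $n/8$ members. For a fixed set of $K/2$ committees, the number of members has distribution $\mathrm{Bin}(n,1/2)$. By Hoeffding's inequality, a union bound and (4), this event has probability at most
$$2^Ke^{-9n/32}\le e^{-n/5}\le\varepsilon/2.$$

Condition on a choice of committees of which at least $K/2$ are large. Let $j$ be a large committee with $h$ members, and condition further on everything before the coin part of iteration $j$. This fixes $b_j$. The sum $S_j$ consists of $h$ fresh independent signs, which the adversary cannot alter because it controls only messages.

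We have $\mathbb E[S_j^2]=h$ and $\mathbb E[S_j^4]\le3h^2$. The Paley–Zygmund inequality gives $\Pr(S_j^2\ge h/4)\ge3/16$. Since $h/4\ge\sigma^2$ and $S_j$ is symmetric, iteration $j$ is lucky with conditional probability at least $3/32$.

The number of lucky iterations thus stochastically dominates $\mathrm{Bin}(K/2,3/32)$. By the Chernoff bound and (3), it exceeds $3K/128>K/50$ except with probability $e^{-3K/512}\le\varepsilon/2$. ∎

*Proof of Theorem 2.* By Lemma 5 and (3), the number of spoiled iterations is always at most
$$\frac{25Rt}\sigma=100Rt\sqrt{K/n}\le\frac K{50}.$$
By Lemma 8, with probability at least $1-\varepsilon$ some iteration is lucky and not spoiled. Lemmas 7 and 6 then give $m_{K+1}\le n/6$.

If all honest nodes have input $b$, then $b_1=b$ and $m_1\le t\le n/6$. In this case Lemma 6 alone shows that $b_j=b$ and $m_j\le n/6$ for all $j$, in every execution.

In both cases, apply Lemma 6 to the last $\lceil\log n\rceil$ iterations. The majority bit does not change, and the number of nodes that finally disagree with it is at most
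$$n\cdot25^{-\lceil\log n\rceil}+72\tau t\sum_{i\ge0}25^{-i}<1+75\tau t.$$
This number is an integer, so it is at most $75\tau t$.

The protocol takes $K(R+6\tau)+6\tau\lceil\log n\rceil$ rounds, which is the claimed bound. A message is a multiple of $\rho$ in $[-1,1]$. Since $R\le n$, it has $O(\log n)$ bits. ∎

#### Bounding the Adversary's Influence

*Proof of Lemma 4.* (a) For honest $v$ we have $y_s(v,u)=x_{s-1}(v)$. Hence $x_s=Px_{s-1}+a_s+r_s$, where $r_s$ is the rounding error, $\|r_s\|_1\le n\rho$, and
$$a_s(u)=\frac1{2\Delta}\sum_{v\in N(u)\cap F}\bigl(y_s(v,u)-x_{s-1}(v)\bigr).$$
Unrolling gives $x_R-P^Rx_0=\sum_{s=1}^RP^{R-s}(a_s+r_s)$. Since $P$ does not increase the $\ell_1$-norm and $\sum_s\|a_s\|_1\le A$, the claim follows.

(b) By induction on $s$, every $x_s(u)$ is a multiple of $\rho$ in $[0,1]$, because it is a rounded convex combination of numbers in $[0,1]$. So honest messages are accepted. The sum defining $A$ has at most $Rt\Delta$ terms, each at most $1$.

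(c) Put $z_s=P^sx_0$ and $d_s=(z_s-x_s)^+$, so that $d_0=0$. The values $y_s(v,u)$ are nonnegative. Leaving out those of corrupt neighbors therefore gives
$$z_s(u)-x_s(u)\le\sum_{v\in V}P[u,v]\,d_{s-1}(v)+\sum_{v\in F}P[u,v]\,z_{s-1}(v)+\rho.$$
The right side is nonnegative, so it also bounds $d_s(u)$. Summing over $u$ yields
$$\|d_s\|_1\le\|d_{s-1}\|_1+\sum_{v\in F}z_{s-1}(v)+n\rho.$$
Now sum over $s$. ∎

*Proof of Lemma 5.* Write $x^j_s$ and $y^j_s$ for the variables in the coin part of iteration $j$. The budget filter enforces
$$\sum_{j=1}^K|y^j_s(v,u)|\le1\qquad\text{for all }\{u,v\}\in E\text{ and }1\le s\le R. \tag{5}$$
We claim that also
$$\sum_{j=1}^K|x^j_s(u)|\le1\qquad\text{for all }u\in V\text{ and }0\le s\le R. \tag{6}$$
For $s=0$ this holds because $u$ belongs to exactly one committee. For $s\ge1$, rounding toward zero does not increase absolute values, so
$$|x^j_s(u)|\le P[u,u]\,|x^j_{s-1}(u)|+\sum_{v\in N(u)}P[u,v]\,|y^j_s(v,u)|.$$
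Sum over $j$ and use (5) and the induction hypothesis. This proves (6), since the rows of $P$ sum to one.

Let $v$ be honest. The values that it sends in step $s$ of the $K$ coin parts are $x^1_{s-1}(v),\dots,x^K_{s-1}(v)$. By (6), their absolute values sum to at most $1$. Each therefore fits into the remaining budget and is accepted.

Finally, (5) and (6) give
$$\sum_{j=1}^KA_j\le\frac1{2\Delta}\sum_{s=1}^R\sum_{v\in F}\sum_{u\in N(v)}\sum_{j=1}^K\Bigl(|y^j_s(v,u)|+|x^j_{s-1}(v)|\Bigr)\le\frac{Rt\Delta\cdot2}{2\Delta}=Rt.\qquad∎$$

#### Optimality via the Complete Graph

We use the following result of Efron [10, Theorem 2.1]. Let $1\le t<n/3$. Consider a protocol on the complete graph in which all honest nodes halt with probability one and always achieve agreement with no exceptions. Then, for some input and some adaptive adversary, its expected number of rounds is $\Omega(t^2/(n\log n))$. A standard reduction transfers this bound to our setting.

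**Proposition 9.** *Let $t<n/6$, and let $\Pi$ be a $T$-round protocol on any $n$-node graph. Suppose that, for every input and every adaptive adversary, $\Pi$ achieves agreement with at most $n/3$ exceptions with probability at least $1/2$. Then $T+1=\Omega(t^2/(n\log n))$. This holds even if the topology is known and messages are unbounded.*

*Proof.* On the complete graph, let every node repeat the following steps, starting with its input bit. Missing bits count as $0$.

1. Send the current bit to all nodes, including oneself. Adopt the more frequent received bit, and let $f$ be its frequency. If $f\ge n-t$, decide on this bit.
2. Simulate $\Pi$ with the current bits as inputs.
3. Send the output of $\Pi$ to all nodes. If $f<n-2t$, adopt the majority of the received outputs.

A node halts after step 1 of the repetition that follows its first decision.

In step 1, the counts at two nodes differ by at most $t$. If an honest node decides on $b$, all nodes see at least $n-2t$ copies of $b$. They keep $b$ in step 3, and all honest nodes have decided on $b$ by the next repetition. If all honest inputs are equal, they are decided at once. So the honest nodes never decide incorrectly.

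Suppose that the simulation of $\Pi$ succeeds with bit $b$. In step 3, every node then receives $b$ from at least $n-t-n/3>n/2$ nodes. If some node has $f\ge n-2t$ for a bit $b'$, then all nodes saw at least $n-3t>n/2$ copies of $b'$ and used $b'$ as their input, so $b'=b$. Hence all honest nodes end the repetition with $b$ and decide in the next one.

Until an honest node decides, each simulation succeeds with conditional probability at least $1/2$. The expected number of rounds is therefore $O(T+1)$, and Efron's bound applies. ∎

## 4 Protocol SURPLUS

We now let $G$ be an expander whose nodes know neither $n$ nor $t$. The set $F$ is fixed before any coin is tossed. As in [6], the adversary's messages may depend on all coins, including future ones.

All but $\beta n$ nodes must decide irrevocably on an estimate of $\log n$. We require a timely decision only from these nodes, since a node with only corrupt neighbors can be shown a simulated run of a much larger network. Nodes continue to balance after they have decided.

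**Protocol Description.** The protocol tests increasing levels $\ell$. In a *trial* at level $\ell$, every node creates one unit of load with a small probability $p$. After balancing, it checks whether its load exceeds $p+2^{-\ell}$.

If $2^\ell$ is much smaller than $n/t$, neither chance nor the adversary can create this surplus at many nodes. If $2^\ell\ge4n$, a single unit of load beyond the expected number suffices. The adversary cannot hide that unit. It can add load, but it can remove only the load that reaches it, and this is much less than one unit.

The parameters are constants $\beta\in(0,1)$, $\theta\in[0,1/5]$ and $\kappa\ge1$, and a non-decreasing integer function $k$ with $1\le k(\ell)\le\kappa\ell$. The first level is a constant $\ell_0\ge20$, chosen so large that
$$2\tau\ell\le2^\ell\ \text{ for all }\ell\ge\ell_0\qquad\text{and}\qquad\sum_{\ell\ge\ell_0}4\kappa\ell\,2^{-\ell}\le\beta/2. \tag{7}$$

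```
Listing 3: Protocol SURPLUS, as executed by node u.

l := l_0
loop:
    p := 2^(12 - (1 - 2 theta) l);   R := 2 tau l;   rho := 2^(-3l)
    repeat k(l) times:
        x_0(u) := 1 with probability p, and 0 otherwise
        x(u) := Balance(x_0, R) with the range filter
        if x(u) > p + 2^(-l) and u is undecided: decide l
    l := floor((1 + theta) l) + 1
```

**Analysis of SURPLUS.** The range filter limits how much load the adversary can add, and Lemma 4(c) limits how much it can remove. These two bounds give the two sides of the estimate.

**Theorem 10.** *Let $|F|\le t$, where $n^{2\theta}\le t\le n^{1-2\theta}/\log^3n$. With probability at least $1-(2/3)^{k(\lceil\log n\rceil)}-n^{-\omega(1)}$, all but $\beta n$ nodes decide on a level $\ell$ with*
$$\log(n/t)-3\log\log n<\ell\le(1+\theta)\log n+4.$$
*With $k^*=k(\lceil2\log n\rceil)$, they do so within $O(k^*\log n)$ rounds if $\theta>0$ and within $O(k^*\log^2n)$ rounds if $\theta=0$. The messages in these rounds have $O(\log n)$ bits.*

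*Proof.* Say that $u$ *fires* in a trial at level $\ell$ if $x(u)>p+2^{-\ell}$. By (2) and (7), every trial satisfies
$$\|P^Rx_0-\bar x_0\mathbf 1\|_1+nR\rho\le2n\,2^{-2\ell}. \tag{8}$$

*Few nodes fire early.* Consider a trial at a level $\ell\le L:=\log(n/t)-3\log\log n$. Since $t\ge n^{2\theta}$, we have $2^{(1+2\theta)\ell}\le n/\log^3n$. Put $\delta=2^{-\ell-1}$, so that $\delta\le p$. Bernstein's inequality gives
$$\Pr(\bar x_0>p+\delta)\le\exp\Bigl(-\frac{n\delta^2}{3p}\Bigr)=\exp\bigl(-\Omega(n2^{-(1+2\theta)\ell})\bigr)\le\exp\bigl(-\Omega(\log^3n)\bigr).$$
There are $O(\log^2n)$ such trials. With probability $1-n^{-\omega(1)}$, all of them have $\bar x_0\le p+\delta$.

In that case, a firing node has $x(u)-\bar x_0>\delta$. By (8) and Lemma 4(a) and (b),
$$\|x-\bar x_0\mathbf 1\|_1\le2n2^{-2\ell}+\tau\ell t.$$
So at most $4n2^{-\ell}+2\tau\ell t2^\ell$ nodes fire in the trial. Summing over all trials at levels up to $L$ and using (7), the number of nodes that decide at these levels is at most
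$$\beta n/2+4\kappa\tau t\,2^L\log^2n=\beta n/2+O(n/\log n).$$

*Almost all nodes fire in time.* Let $\ell^*$ be the first level that is at least $\log n+2$. Then $\ell^*\le(1+\theta)\log n+4$. Since $(1-2\theta)(1+\theta)\le1$, the probability $p$ at this level satisfies
$$256/n\le p\le2^{12}n^{-(1-2\theta)}.$$

Consider one trial at level $\ell^*$. The total load $n\bar x_0$ is binomial with variance $\nu=np(1-p)\ge225$. By the Berry–Esseen theorem, it is at least $np+1$ with probability at least $1/2-1.4/\sqrt\nu\ge0.4$.

Let $\Lambda=\sum_{s<R}\sum_{v\in F}(P^sx_0)(v)$. As $F$ is fixed in advance, $\mathbb E[\Lambda]=R|F|p=O(1/\log^2n)$. By Markov's inequality, $\Lambda\le1/\log n$ with probability $1-o(1)$.

Call the trial *good* if $\bar x_0\ge p+1/n$ and $\Lambda\le1/\log n$. This event has probability at least $1/3$. It depends only on the coins of this trial and not on the adversary's messages. Hence some trial at level $\ell^*$ is good with probability at least $1-(2/3)^{k(\ell^*)}$.

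In a good trial, Lemma 4(c) and (8) give
$$\|(\bar x_0\mathbf 1-x)^+\|_1\le2n2^{-2\ell^*}+\Lambda\le\frac1{8n}+\frac1{\log n}.$$
A node that does not fire has $x(u)\le p+1/(4n)$, so it contributes at least $3/(4n)$ to the left side. Therefore only $O(n/\log n)$ nodes fail to fire.

*Conclusion.* All but $\beta n/2+O(n/\log n)\le\beta n$ nodes decide on a level in $(L,\ell^*]$. Level $\ell$ takes $2\tau\ell k(\ell)$ rounds, with messages of $O(\ell)$ bits. The levels up to $\ell^*$ sum to $O(\log n)$ if $\theta>0$, because they grow geometrically. They sum to $O(\log^2n)$ if $\theta=0$. ∎

A positive $\theta$ gives the best running time, while $\theta=0$ requires no knowledge of the number of faults.

**Corollary 11.** *Fix $\beta\in(0,1)$ and $\gamma\in(0,1/2]$. On an expander, SURPLUS uses messages of $O(\log n)$ bits and gives all but $\beta n$ nodes*

- (a) *an estimate of $\log n$ between $(\gamma-o(1))\log n$ and $(1+\gamma/4)\log n+4$, if $|F|\le n^{1-\gamma}$, in $O(\log n)$ rounds with any constant error probability;*
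- (b) *the same guarantee w.h.p. in $O(\log^2n)$ rounds;*
- (c) *an estimate of $n$ between $n/(t\log^3n)$ and $16n$, if $|F|\le t\le n/\log^3n$, w.h.p. in $O(\log^3n)$ rounds and without knowledge of $t$.*

*Proof.* For (a) and (b), apply Theorem 10 with $\theta=\gamma/4$ and $t=n^{1-\gamma}$. Take $k$ to be a sufficiently large constant in (a) and a sufficiently large constant multiple of $\ell$ in (b). For (c), take $\theta=0$ and $k$ as in (b), and output $2^\ell$. ∎
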